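\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\se}{\sigma_{ess}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lcap}{cap}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\baselineskip 18pt

\title[Rank one perturbations]{Invariant half-spaces and completeness for rank one perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Tcaciuc, every bounded operator $T$ on an infinite dimensional complex Banach space has a perturbation of rank at most one with an invariant subspace of infinite dimension and codimension. We show that this subspace can be spanned by root vectors and placed arbitrarily close to any finitely many vectors of a cyclic subspace. The perturbation has norm less than $2\gamma+\veps$, where $\gamma$ is the analytic capacity of the essential spectrum of $T$. If $\gamma=0$ and $T$ is cyclic, there are rank one perturbations of arbitrarily small norm whose eigenvectors span the whole space. This spectral condition is optimal. We also show that a quasinilpotent operator without invariant subspaces becomes diagonal in a Markushevich basis after an arbitrarily small rank one perturbation.
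\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Invariant Subspace Problem has a negative answer on Banach spaces, by the work of Enflo \cite{E87} and Read \cite{R84}, and Read \cite{R97} found a counterexample that is quasinilpotent. Counterexamples on Hilbert space, including quasinilpotent ones, have appeared very recently; see \cite{Ba26} and the references there. It is natural to ask how much structure such an operator can acquire from a perturbation of rank one. Throughout, $X$ is an infinite dimensional complex Banach space, and subspaces and spans are closed. A \emph{half-space} is a subspace whose dimension and codimension are both infinite.

Androulakis, Popov, Tcaciuc and Troitsky \cite{APTT09} asked whether every operator $T$ on $X$ has a finite rank perturbation with an invariant half-space. Popov and Tcaciuc \cite{PT13} proved that rank one suffices when $X$ is reflexive, and Tcaciuc \cite{T19} proved this for every $X$. Later Tcaciuc \cite{T20} and M\"uller \cite{M20} showed that the perturbation can also have arbitrarily small norm. The main constructions in these papers pass to a sparse subsequence of resolvent vectors, and so describe only a small part of the perturbed operator. Here we consider the following question: \emph{how much of the space can be spanned by the root vectors of a rank one perturbation of $T$?}

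The answer involves the analytic capacity $\gamma$, whose definition is recalled in Section \ref{def}. Say that a non-empty compact set $K\subseteq\CC$ \emph{carries} a vector $x$ if $(z-T)^{-1}x$ extends analytically from a neighbourhood of infinity to the unbounded component of $\CC\setminus K$. Put
$$
\gamma_T(x):=\inf\{\gamma(K): K\text{ carries }x\}.
$$
We always have $\gamma_T(x)\leq\gamma(\se(T))$, where $\se(T)$ is the essential spectrum. Write $C_x$ for the span of $\{T^nx:n\geq0\}$. Our first theorem makes no assumption on $T$.

\begin{theorem}\label{mainA}
Let $T$ be a bounded operator on $X$, let $x\in X$, let $S$ be a finite subset of $C_x$, and let $\veps>0$. Then there is an operator $F$ of rank at most one, with
$$
\norm{F}<2\gamma_T(x)+\veps,
$$
such that $T+F$ has an invariant half-space $Y$ which is spanned by root vectors of $T+F$ and satisfies $\dist(s,Y)<\veps$ for all $s\in S$.
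\end{theorem}

Since $\gamma_T(0)=0$, the case $x=0$ already contains the main theorems of \cite{T19}, \cite{T20} and \cite{M20}. When the capacity vanishes, a single perturbation reaches all of the cyclic subspace.

\begin{theorem}\label{mainB}
Let $T$ be a bounded operator on $X$, and let $e\in X$ satisfy $\gamma_T(e)=0$. Then for all $f$ in a dense $G_\delta$ subset of $X^*$, the subspace $C_e$ is spanned by eigenvectors of the operator $x\mapsto Tx+f(x)e$. In particular, if $T$ is cyclic and $\gamma(\se(T))=0$, then $T$ has rank one perturbations of arbitrarily small norm whose eigenvectors span $X$.
\end{theorem}

No growth condition on the resolvent and no geometric condition on $X$ is needed. The condition $\gamma(\se(T))=0$ holds for all compact, strictly singular and quasinilpotent operators, and whenever $\se(T)$ has length zero. For a quasinilpotent operator without invariant subspaces we obtain more: the eigenvectors can be made to form a Markushevich basis (Corollary \ref{Mbasis}). The spectral condition in Theorem \ref{mainB} cannot be weakened.

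\begin{theorem}\label{mainC}
For a non-empty compact set $K\subseteq\CC$ with connected complement, the following are equivalent.
\begin{enumerate}
\item $\gamma(K)=0$.
\item Every cyclic Banach space operator with spectrum in $K$ has rank one perturbations of arbitrarily small norm whose eigenvectors span the space.
\item Every cyclic Banach space operator with spectrum in $K$ has a perturbation of rank at most one whose root vectors span the space.
\end{enumerate}
\end{theorem}

The examples behind this theorem also show that, for each such $K$, the bound $2\gamma(K)$ given by Theorem \ref{mainA} is optimal up to a factor of $4$.

Perturbations with prescribed range that have invariant half-spaces were found, under spectral assumptions, in \cite{TW17} and \cite{T18}. The eigenvalues created by a rank one perturbation of a quasinilpotent operator are studied in \cite{T18} and \cite{BDKMP26}. Completeness of eigenvectors has been investigated in depth for rank one perturbations of compact selfadjoint and normal operators, by means of models in spaces of entire functions; see Baranov and Yakubovich \cite{BY16, BY18} and Baranov \cite{B18}. Halmos \cite{H71} related the logarithmic capacity of the spectrum to the norms of monic polynomials in the operator. Analytic capacity was recently used by Guo, Jiang, Wang and Zhu \cite{GJWZ26} to find invariant subspaces for trace class perturbations of subnormal operators.

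Section \ref{main} contains the basic estimate and the proof of Theorem \ref{mainA}. Theorem \ref{mainB} and its consequences are proved in Section \ref{small}, and Theorem \ref{mainC} in Section \ref{sharp}. None of the results quoted above is used in the proofs.

\section{Definitions and Preliminaries}\label{def}

Let $\mathcal B(X)$ be the algebra of bounded operators on $X$. For $T\in\mathcal B(X)$ and $z$ outside the spectrum $\sigma(T)$, put $R(z):=(z-T)^{-1}$. A \emph{root vector} of $T$ is a non-zero element of some $\ker(T-\lambda)^n$. We call $T$ \emph{cyclic} if $C_x=X$ for some $x$, and \emph{algebraic} if $p(T)=0$ for some non-zero polynomial $p$. Square brackets denote spans, and $f\otimes e$ is the operator $x\mapsto f(x)e$. A \emph{Markushevich basis} is a sequence that spans $X$ and has biorthogonal functionals which separate the points of $X$.

For a non-empty compact set $K$, let $\Omega_K$ be the unbounded component of $\CC\setminus K$. Let $\mathcal O_0(\Omega_K)$ be the space of analytic functions on $\Omega_K$ that tend to $0$ at infinity, and for such a function put $u'(\infty):=\lim_{z\to\infty}zu(z)$. The \emph{analytic capacity} of $K$ is
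$$
\gamma(K):=\sup\{\abs{u'(\infty)}: u\in\mathcal O_0(\Omega_K),\ \abs{u}\leq1\}.
$$
The supremum is attained, by Montel's theorem; see \cite{G72} for background. By the analytic Fredholm theorem, $\Omega_{\sigma(T)}$ is obtained from $\Omega_{\se(T)}$ by deleting a relatively closed discrete set. Isolated singularities of bounded analytic functions are removable, so $\gamma(\sigma(T))=\gamma(\se(T))$. As $\sigma(T)$ carries every vector, $\gamma_T(x)\leq\gamma(\se(T))$.

Suppose that $K$ carries $e$, and let $v:\Omega_K\to X$ be the extension of $R(z)e$. We call $v$ the \emph{local resolvent} of $e$. The use of its values to build almost-invariant subspaces goes back to \cite{APTT09}. The Neumann series and the identity theorem give
$$
(z-T)v(z)=e,\qquad v(z)\in C_e,\qquad \lim_{z\to\infty}zv(z)=e.
$$
For $f\in X^*$, let $\Delta_f(z):=1-f(v(z))$ be the perturbation determinant. It tends to $1$ at infinity, so its zeros are isolated, and
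\begin{equation}\label{basic}
(z-T-f\otimes e)v(z)=\Delta_f(z)e.
\end{equation}

\begin{definition}
We write $M_K(e,f)$, or simply $M(e,f)$, for the span of the vectors $v^{(k)}(\lambda)$, where $\lambda\in\Omega_K$ is a zero of $\Delta_f$ and $k\geq0$ is less than its order.
\end{definition}

Thus $M(e,f)\subseteq C_e$. If all zeros of $\Delta_f$ are simple, then by \eqref{basic} the subspace $M(e,f)$ is spanned by eigenvectors of $T+f\otimes e$. This is the typical situation.

\begin{lemma}\label{simple}
If $K$ carries $e$, the set of $f$ for which all zeros of $\Delta_f$ are simple is a dense $G_\delta$ in $X^*$. If $K=\sigma(T)$, the set of pairs $(e,f)$ with this property is a dense $G_\delta$ in $X\times X^*$.
\end{lemma}

\begin{proof}
Having no multiple zero in a given compact subset of $\Omega_K$ is an open condition. For $t\neq0$, the function $\Delta_{tf}$ has a multiple zero only if $1/t$ is a critical value of $f\circ v$. There are at most countably many critical values, and this gives density.
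\end{proof}

\begin{lemma}\label{semi}
Let $K$ carry $e$ and each vector of a net $(e_\alpha)$, and suppose that the local resolvents satisfy $v_\alpha\to v$ uniformly on compact subsets of $\Omega_K$. Let $(f_\alpha)$ be a bounded net in $X^*$ with $w^*$-limit $f$. Then, for every $x\in X$,
$$
\limsup_\alpha\dist(x,M(e_\alpha,f_\alpha))\leq\dist(x,M(e,f)).
$$
\end{lemma}

\begin{proof}
A bounded $w^*$-convergent net converges uniformly on norm compact sets. Hence $\Delta_\alpha:=1-f_\alpha\circ v_\alpha$ tends to $\Delta_f$ uniformly on compact sets. Let $\lambda$ be a zero of $\Delta_f$ of order greater than $k$, and let $\Gamma$ bound a closed disc in $\Omega_K$, centred at $\lambda$, with no other zero. The function $q(z):=k!\,\Delta_f(z)(z-\lambda)^{-k-1}$ is analytic, and
$$
\frac1{2\pi i}\int_\Gamma\frac{q(z)v_\alpha(z)}{\Delta_\alpha(z)}\,dz\longrightarrow
\frac1{2\pi i}\int_\Gamma\frac{q(z)v(z)}{\Delta_f(z)}\,dz=v^{(k)}(\lambda).
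$$
By the residue theorem, the left side belongs to $M(e_\alpha,f_\alpha)$. Taking finite linear combinations gives the assertion.
\end{proof}

We also need Rad\'o's theorem.

\begin{theorem}\cite[Chapter 12]{Ru87}\label{rado}
A continuous function on an open subset of $\CC$ which is analytic off its zero set is analytic.
\end{theorem}

\section{Every vector is close to an almost-invariant half-space}\label{main}

We start with the estimate on which both Theorem \ref{mainA} and Theorem \ref{mainB} rest. The perturbation will be chosen to maximize a logarithmic integral, a device familiar from Gillespie's proof \cite{Gi81} of Lozanovskii's factorization theorem.

\begin{theorem}\label{key}
Let $T\in\mathcal B(X)$, let $K$ carry $e$, and let $f_0\in X^*$. Let $\Lambda$ be a finite, possibly empty, set of zeros of $\Delta_{f_0}$, and put
$$
G:=\{g\in X^*: g(v(\lambda))=0\text{ for all }\lambda\in\Lambda\}.
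$$
Then for every $r>0$,
$$
\inf\{\dist(e,M(e,f_0+g)): g\in G,\ \norm g\leq r\}\leq\frac{2\gamma(K)}{r}.
$$
\end{theorem}

\begin{proof}
Let $\delta$ be the infimum; we may assume $\delta>0$. Write $\Omega:=\Omega_K$, and let $\mathcal A$ be the non-empty convex set of all $u\in\mathcal O_0(\Omega)$ with $u'(\infty)=\delta$.

\emph{Claim 1:} Let $\mu$ be a probability measure on a compact subset of $\Omega$ that contains no zero of $\Delta_{f_0}$. Then there is $u\in\mathcal A$ such that
\begin{equation}\label{logineq}
\int\log\abs{1+tu}\,d\mu\leq\log\Bigl(1+\frac{\abs t}{r}\Bigr)\qquad\text{for all }t\in\CC,
\end{equation}
and consequently $\int\re u\,d\mu\leq1/r$.

For $g\in G$ put
$$
\Phi(g):=\int\log\abs{\Delta_{f_0+g}}\,d\mu\in[-\infty,\infty).
$$
On bounded sets $\Phi$ is $w^*$-upper semicontinuous, being the infimum of the $w^*$-continuous functions $\int\log(\abs{\Delta_{f_0+g}}+1/n)\,d\mu$. Hence it attains its maximum $m$ over the $w^*$-compact set $\{g\in G:\norm g\leq r\}$ at some $g_1$. Note that $m\geq\Phi(0)>-\infty$.

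Outside this set we have an inequality of Bernstein--Walsh type:
\begin{equation}\label{BW}
\Phi(g)\leq m+\log\kappa\qquad\text{if }g\in G,\ \kappa\geq1,\ \norm g\leq\kappa r.
\end{equation}
Indeed, the function
$$
\psi(\zeta):=\int\log\abs{\zeta\Delta_{f_0}(z)-\kappa^{-1}g(v(z))}\,d\mu(z)
$$
is subharmonic on $\CC$, and $\psi(\zeta)=\log\abs\zeta+\Phi(g/(\kappa\zeta))$ for $\zeta\neq0$. Thus $\psi\leq m$ on the unit circle. The maximum principle gives $\psi(1/\kappa)\leq m$, which is \eqref{BW}.

Put $f:=f_0+g_1$. Since $\dist(e,M(e,f))\geq\delta$, there is $h\in X^*$ vanishing on $M(e,f)$, with $\norm h\leq1$ and $h(e)=\delta$. The points of $\Lambda$ are zeros of $\Delta_f$, so $h\in G$. By the definition of $M(e,f)$, the function $h\circ v$ vanishes at each zero of $\Delta_f$ to at least the same order. Therefore
$$
u:=\frac{h\circ v}{\Delta_f}
$$
is analytic on $\Omega$, and $u\in\mathcal A$. Since $\Delta_{f-th}=(1+tu)\Delta_f$, inequality \eqref{BW} gives
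$$
m+\int\log\abs{1+tu}\,d\mu=\Phi(g_1-th)\leq m+\log\Bigl(1+\frac{\abs t}{r}\Bigr).
$$
This is \eqref{logineq}. As $u$ is bounded on the support of $\mu$, we may divide by $t>0$ and let $t\to0$. This proves Claim 1.

Let $\widehat K:=\CC\setminus\Omega$, and for $s>0$ put
$$
\Gamma_s:=\{z:\dist(z,\widehat K)=s\},\qquad \Omega^s:=\{z:\dist(z,\widehat K)>s\}.
$$
For all but countably many $s$, the compact set $\Gamma_s$ contains no zero of $\Delta_{f_0}$. We consider only such $s$. Fix $b>1/r$.

\emph{Claim 2:} There is $u_s\in\mathcal A$ with $\re u_s<b$ on $\Gamma_s$.

Otherwise, in the space of real continuous functions on $\Gamma_s$, the convex set $\{\re u:u\in\mathcal A\}$ is disjoint from the open convex set $\{\varphi:\max\varphi<b\}$. By the Hahn--Banach theorem there is a non-zero real measure $\mu$ on $\Gamma_s$ with $\int\varphi\,d\mu\leq\int\re u\,d\mu$ for all such $\varphi$ and $u$. Any non-negative continuous function can be subtracted from $\varphi$, so $\mu$ is positive, and we normalize it to have mass one. Then $\int\re u\,d\mu\geq b$ for all $u\in\mathcal A$. This contradicts Claim 1 and proves Claim 2.

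By the maximum principle, $\re u_s<b$ on $\Omega^s$. Hence $w_s:=u_s/(2b-u_s)$ is analytic on $\Omega^s$, with $\abs{w_s}<1$, $w_s(\infty)=0$ and $w_s'(\infty)=\delta/(2b)$. Letting $s\to0$ and applying Montel's theorem, we obtain $w\in\mathcal O_0(\Omega)$ with $\abs w\leq1$ and $w'(\infty)=\delta/(2b)$. Thus $\delta\leq2b\gamma(K)$ for every $b>1/r$.
\end{proof}

Theorem \ref{key} will give a finite dimensional invariant subspace close to the set $S$. The next lemma allows us to enlarge it to a half-space without raising the rank of the perturbation. For $d\geq1$, consider the closed set
$$
\mathcal V_d:=\{(y,f)\in X\times X^*: f(T^ky)=0\text{ for }0\leq k<d-1,\ f(T^{d-1}y)=1\}.
$$

\begin{lemma}\label{zeros}
Suppose that $T$ is not algebraic. Then the pairs $(y,f)\in\mathcal V_d$ for which $\phi(z):=f(R(z)y)$ has infinitely many zeros in $\Omega_{\sigma(T)}$ are dense in $\mathcal V_d$.
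\end{lemma}

\begin{proof}
Put $\Omega:=\Omega_{\sigma(T)}$, $\widehat\sigma:=\CC\setminus\Omega$ and $W_n:=\{z\in\Omega:\dist(z,\widehat\sigma)<1/n\}$. Let $\mathcal U_n$ be the set of pairs in $\mathcal V_d$ for which $\phi$ has a zero in $W_n$. For pairs in $\mathcal V_d$ we have $z^d\phi(z)\to1$ at infinity, so $\phi\not\equiv0$, and $\mathcal U_n$ is relatively open by Hurwitz's theorem. A pair lying in every $\mathcal U_n$ gives infinitely many zeros. By Baire's theorem it is enough to prove that each $\mathcal U_n$ is dense. Suppose that $(y_0,f_0)\in\mathcal V_d$ is not in the closure of $\mathcal U_n$, and put $\phi_0(z):=f_0(R(z)y_0)$.

\emph{Claim:} There is a constant $C$ with $\norm{R(z)}\leq C(\abs{\phi_0(z)}+1)$ for $z\in W_n$.

For $(y,f)\in X\times X^*$, let $H:=(f(T^{j+k}y))_{0\leq j,k<d}$. At $(y_0,f_0)$ this matrix has ones on the antidiagonal and zeros above it, so its determinant is $\pm1$. Hence for $(y,f)$ near $(y_0,f_0)$ there is a unique polynomial $q=q_{y,f}$ of degree less than $d$ such that $(q(T)y,f)\in\mathcal V_d$. It depends continuously on $(y,f)$, and $q_{y_0,f_0}=1$. Choose a closed ball $\mathcal D$ about $(y_0,f_0)$ on which
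$$
\abs{\det H}\geq\tfrac12,\qquad \inf_{W_n}\abs q\geq\tfrac12,\qquad (q(T)y,f)\notin\mathcal U_n.
$$
Fix $z\in W_n$. By Cramer's rule,
$$
P(y,f):=\det H\cdot f(R(z)q(T)y)
$$
is a polynomial of degree at most $2d$ in $(y,f)$, and it has no zero in $\mathcal D$. Restricting $P$ to complex lines through the centre and factoring, we get
$$
\abs{P(y,f)}\leq 2^{2d}\abs{P(y_0,f_0)}=4^d\abs{\phi_0(z)}\qquad\text{on }\mathcal D.
$$
The operator $R(z)q(T)-q(z)R(z)$ is a polynomial in $z$ and $T$ whose coefficients are bounded on $\mathcal D$. Therefore $\abs{f(R(z)y)}\leq C_1(\abs{\phi_0(z)}+1)$ on $\mathcal D$, with $C_1$ independent of $z\in W_n$. The norm of a bilinear form is at most a fixed multiple of its supremum on $\mathcal D$, and the Claim follows.

Since $\partial\Omega\subseteq\sigma(T)$, the Claim shows that $\abs{\phi_0(z)}\to\infty$ as $z\to\partial\Omega$. Also, $\phi_0$ has no zero in $W_n$. So the function equal to $1/\phi_0$ on $W_n$ and to $0$ on $\widehat\sigma$ is continuous on the open set $W:=W_n\cup\widehat\sigma$. By Theorem \ref{rado} it is analytic. Its zero set $\widehat\sigma$ is a compact subset of $W$, so it contains no component of $W$, and therefore it is finite. Thus $\sigma(T)=\widehat\sigma$ is finite and consists of poles of $\phi_0$. By the Claim, these points are poles of $R$. Hence $p(z)R(z)$ is entire for some non-zero polynomial $p$, and integration over a large circle gives $p(T)=0$. This is a contradiction.
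\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem \ref{mainA}]
If $T$ is algebraic, then $C_x$ is finite dimensional and some eigenspace of $T$ is infinite dimensional. Take $F:=0$ and $Y:=C_x+Z$, where $Z$ is a half-space of that eigenspace. From now on assume that $T$ is not algebraic, and put $c:=2\gamma_T(x)+\veps$.

\emph{Claim:} There are $d\geq1$, a pair $(y,f)\in\mathcal V_d$ and a monic polynomial $p$ of degree $d$ such that, with $E:=[T^ky]_{0\leq k<d}$,
\begin{equation}\label{finite}
\norm f\,\norm{p(T)y}<c\qquad\text{and}\qquad\dist(s,E)<\veps\ \text{ for all }s\in S.
\end{equation}

If $x=0$, take $d=1$ and $p(z)=z-\lambda$ with $\lambda\in\partial\sigma(T)$. Let $y$ be a unit vector with $\norm{p(T)y}<\veps$, and let $f$ be a norming functional for $y$. If $0<\dim C_x<\infty$, take $d=\dim C_x$ and $y=x$. Let $p$ be the monic polynomial of degree $d$ with $p(T)x=0$, and let $f$ be any functional with $(x,f)\in\mathcal V_d$.

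Now let $C_x$ be infinite dimensional. We may assume that $x\in S$ and $\veps<\norm x$. Choose $K$ carrying $x$ with $2\gamma(K)<c$. Choose $n$ such that each element of $S$ has distance less than $\veps$ from $E_0:=[T^kx]_{0\leq k<n}$. Let $\Lambda$ consist of $n$ points of $\Omega_K$ of modulus greater than $\norm T$, and put
$$
e:=\prod_{\lambda\in\Lambda}(\lambda-T)\,x.
$$
Then $K$ carries $e$. By Lagrange interpolation, the vectors $v(\lambda)=R(\lambda)e$, $\lambda\in\Lambda$, form a basis of $E_0$. Take $f_0\in X^*$ equal to $1$ at each of them, and take $r$ so large that $(\norm{f_0}+r)\,2\gamma(K)/r<c$. Theorem \ref{key} gives $f\in X^*$ with $E_0\subseteq M(e,f)$ and $\norm f\dist(e,M(e,f))<c$. In particular,
$$
\norm f\dist(e,M(e,f))<c\qquad\text{and}\qquad \dist(s,M(e,f))<\veps\ \text{ for all }s\in S.
$$
These inequalities persist under small changes of $f$, by Lemma \ref{semi}. So by Lemma \ref{simple} we may assume that all zeros of $\Delta_f$ are simple. The inequalities then hold with $M(e,f)$ replaced by $E:=[v(\lambda_j)]_{1\leq j\leq d}$, for suitable distinct zeros $\lambda_1,\dots,\lambda_d$. Here $d\geq1$ because $\veps<\norm x$. Put
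$$
A:=T+f\otimes e,\qquad\omega(z):=\prod_{j=1}^d(z-\lambda_j),\qquad y:=\sum_{j=1}^d\frac{v(\lambda_j)}{\omega'(\lambda_j)}.
$$
Since $Av(\lambda_j)=\lambda_jv(\lambda_j)$, the vectors $A^ky$, $0\leq k<d$, span $E$. Moreover, $f(A^ky)=\sum_j\lambda_j^k/\omega'(\lambda_j)$ equals $0$ for $k<d-1$ and $1$ for $k=d-1$. It follows that $A^ky=T^ky$ for $k<d$, and that $A^dy=T^dy+e$. Hence $(y,f)\in\mathcal V_d$, $E=[T^ky]_{0\leq k<d}$ and $\dist(T^dy,E)=\dist(e,E)$. The last equality provides $p$, and the Claim is proved.

With $p$ fixed, \eqref{finite} persists under small changes of $(y,f)$ within $\mathcal V_d$. By Lemma \ref{zeros} we may assume that $\phi(z)=f(R(z)y)$ has infinitely many zeros in $\Omega_{\sigma(T)}$. Divide them into two disjoint infinite sets $Z_1$ and $Z_2$, and put
$$
F:=-f\otimes p(T)y,\qquad Y:=E+[R(\lambda)y]_{\lambda\in Z_1}.
$$
Then $\norm F<c$ and $\dist(s,Y)<\veps$ for $s\in S$. We have
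\begin{align*}
(T+F)T^ky&=T^{k+1}y&&(0\leq k<d-1),\\
(T+F)T^{d-1}y&=T^dy-p(T)y\in E,\\
(T+F)R(\lambda)y&=\lambda R(\lambda)y-y&&(\lambda\in Z_1).
\end{align*}
So $Y$ is the span of the finite dimensional subspaces $E+[R(\lambda)y]$, each invariant under $T+F$. Hence $Y$ is invariant and is spanned by root vectors.

It remains to check that $Y$ is a half-space. Let $\nu\in Z_2$. The functional $R(\nu)^*f$ vanishes on $E$, because
$$
R(\nu)T^k=\nu^kR(\nu)-\sum_{0\leq j<k}\nu^{k-1-j}T^j.
$$
By the resolvent identity it also vanishes at $R(\lambda)y$ for $\lambda\in Z_1$. Finally, both families $(R(\lambda)y)_{\lambda\in Z_1}$ and $(R(\nu)^*f)_{\nu\in Z_2}$ are linearly independent. Indeed, a linear dependence would give $q(T)y=0$ or $q(T^*)f=0$ for some non-zero polynomial $q$. Then $q\phi$ would be a polynomial, which is impossible since $\phi\not\equiv0$ has infinitely many zeros. Thus $Y$ has infinite dimension and codimension.
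\end{proof}

\begin{remark}\label{logcap}
In Theorem \ref{key} one may replace $2\gamma(K)$ by the logarithmic capacity $\lcap(K)$; see \cite{Ra95} for the potential theory used here. Averaging \eqref{logineq} over $\abs t=\tau$ and letting $\tau\to\infty$ gives $\int\log\abs u\,d\mu\leq-\log r$. Take for $\mu$ the equilibrium measure of $K_s:=\CC\setminus\Omega^s$. It is supported in $\Gamma_s$ and is the harmonic measure at infinity. Fix $a\in K$, which is an interior point of $K_s$. Since $\log\abs{(z-a)u(z)}$ is subharmonic on $\Omega\cup\{\infty\}$,
$$
\log\delta\leq\int\log\abs{z-a}\,d\mu(z)+\int\log\abs u\,d\mu\leq\log\lcap(K_s)-\log r.
$$
Now let $s\to0$. Consequently Theorem \ref{mainA} holds with $\norm F<\lcap(K)+\veps$ for every $K$ that carries $x$. For connected $K$ we have $\lcap(K)=\gamma(K)$, so the factor $2$ disappears.
\end{remark}

\section{Complete perturbations of small norm}\label{small}

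When the capacity vanishes, the radius $r$ in Theorem \ref{key} can be as small as we wish, and Baire's theorem applies. The outcome resembles Frostman's classical theorem that most M\"obius transforms of an inner function are Blaschke products.

\begin{proof}[Proof of Theorem \ref{mainB}]
Choose compact sets $K_n$ carrying $e$ with $\gamma(K_n)\to0$. For $k\geq1$, the set
$$
\mathcal U_k:=\bigcup_n\{f\in X^*:\dist(e,M_{K_n}(e,f))<1/k\}
$$
is open by Lemma \ref{semi}. It is dense by Theorem \ref{key} with $\Lambda=\emptyset$. Intersect all the sets $\mathcal U_k$ with the dense $G_\delta$ sets that Lemma \ref{simple} provides for $K_1,K_2,\dots$. The result is a dense $G_\delta$ set; let $f$ belong to it.

Let $N$ be the span of those eigenvectors of $T+f\otimes e$ that lie in $C_e$. Then $N$ contains every $M_{K_n}(e,f)$, so $e\in N$. Since $N$ is invariant under $T+f\otimes e$ and contains $e$, it is invariant under $T$. Hence $N=C_e$. For the last assertion of the theorem, take $e$ cyclic and $f$ non-zero and small.
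\end{proof}

If $e$ is allowed to vary too, the adjoint can be treated at the same time.

\begin{theorem}\label{twosided}
Let $T\in\mathcal B(X)$ satisfy $\gamma(\se(T))=0$. For all $(e,f)$ in a dense $G_\delta$ subset of $X\times X^*$, there is an at most countable biorthogonal system $(x_j,x_j^*)$ such that the $x_j$ are eigenvectors of $T+f\otimes e$ for distinct eigenvalues, the $x_j^*$ are eigenvectors of its adjoint, and
$$
[x_j]=[T^ne]_{n\geq0},\qquad[x_j^*]=[T^{*n}f]_{n\geq0}.
$$
\end{theorem}

\begin{proof}
Take $K:=\sigma(T)=\sigma(T^*)$, so that $\gamma(K)=0$. For $f\in X^*$ and $\xi\in X^{**}$, let $M^*(f,\xi)\subseteq X^*$ be the analogue of $M(e,f)$ for the operator $T^*$. When $\xi=e\in X$, the two subspaces are defined by the zeros of the same function $\Delta(z)=1-f(R(z)e)$. By Lemma \ref{semi}, the sets
$$
\{(e,f):\dist(e,M(e,f))<1/k\},\qquad\{(e,f):\dist(f,M^*(f,e))<1/k\}
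$$
are open in $X\times X^*$. The first is dense by Theorem \ref{key}. For the second, fix $(e,f)$ and $r>0$. Theorem \ref{key}, applied to $T^*$, gives $\xi\in X^{**}$ with $\norm{\xi-e}\leq r$ and $\dist(f,M^*(f,\xi))<1/k$. By Goldstine's theorem, $\xi$ is the $w^*$-limit of a net of vectors $e'\in X$ with $\norm{e'-e}\leq r$. By Lemma \ref{semi}, one of them satisfies $\dist(f,M^*(f,e'))<1/k$. So the second set is dense as well.

Using Lemma \ref{simple}, we obtain a dense $G_\delta$ set of pairs for which $e\in M(e,f)$, $f\in M^*(f,e)$, and all zeros $\lambda_j$ of $\Delta$ are simple. Put
$$
x_j:=R(\lambda_j)e,\qquad x_j^*:=R(\lambda_j)^*f/\Delta'(\lambda_j).
$$
These are eigenvectors by \eqref{basic}. They are biorthogonal by the resolvent identity and the formula $\Delta'(z)=f(R(z)^2e)$. Their spans are identified as in the proof of Theorem \ref{mainB}.
\end{proof}

We apply these results to operators for which a perturbation is really needed in order to have an invariant half-space. Recall that an operator is \emph{triangularizable} if it leaves invariant every member of some maximal chain of subspaces.

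\begin{corollary}\label{Mbasis}
Let $T\in\mathcal B(X)$ be quasinilpotent or, more generally, let $\se(T)$ be a single point. Let $\veps>0$.
\begin{enumerate}
\item If $T$ has no invariant half-space, there is a rank one operator $F$ with $\norm F<\veps$ such that $T+F$ is triangularizable and its eigenvectors span a subspace of finite codimension.
\item If $T$ has no non-trivial invariant subspace, there is a rank one operator $F$ with $\norm F<\veps$ such that $X$ has a Markushevich basis of eigenvectors of $T+F$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) An algebraic operator has an invariant half-space, so $T$ is not algebraic. By Kaplansky's theorem that locally algebraic operators are algebraic \cite{K69}, some $C_e$ is infinite dimensional. It must then have finite codimension. By Theorem \ref{mainB} there is a rank one $F=f\otimes e$ with $\norm F<\veps$ such that $C_e$ is spanned by a linearly independent sequence $(x_j)$ of eigenvectors of $T+F$. Take $\{0\}$, the subspaces $[x_j]_{j\leq n}$, the subspace $C_e$, and the preimages of a complete invariant flag in $X/C_e$. Together they form a maximal chain.

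(2) Choose non-zero $e$ and $f$ as in Theorem \ref{twosided}, with $\norm e\norm f<\veps$. Then $[x_j]=C_e=X$. The common kernel of the $x_j^*$ is the common kernel of the $T^{*n}f$. This is a proper invariant subspace of $T$, hence zero.
\end{proof}

\section{Spectra of positive analytic capacity}\label{sharp}

The implication (1)$\Rightarrow$(2) of Theorem \ref{mainC} follows from Theorem \ref{mainB}, and (2)$\Rightarrow$(3) is trivial. The next theorem gives (3)$\Rightarrow$(1). The obstruction is a rank one commutator. Trace class commutators play a similar role in Voiculescu's work \cite{V79} on diagonalization modulo normed ideals.

\begin{theorem}\label{example}
Let $K$ be a compact set with connected complement and $\gamma:=\gamma(K)>0$. There are an infinite dimensional Banach space $X$, an operator $T\in\mathcal B(X)$ with $\sigma(T)\subseteq K$, and a cyclic unit vector $x$ with the following property. For every $F$ of rank at most one, the span $N$ of the root vectors of $T+F$ is a proper subspace, and
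\begin{equation}\label{lower}
\dist(x,N)\geq\frac{\gamma-2\norm F}{\gamma+4\norm F}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Omega:=\CC\setminus K$, and let $\mathcal H\neq\{0\}$ be the Banach space of bounded functions in $\mathcal O_0(\Omega)$, with the supremum norm. If $\varphi$ is analytic on $\Omega$ with at most a pole at infinity, write $\varphi=\varphi_++\varphi_-$, where $\varphi_+$ is a polynomial and $\varphi_-\in\mathcal O_0(\Omega)$. By the maximum principle,
$$
Lw:=(zw)_-=zw-w'(\infty)
$$
defines a bounded operator on $\mathcal H$. For every polynomial $p$ we have $p(L)w=(pw)_-$. Let $X$ be the norm closure of $\{p(L)\}$ in $\mathcal B(\mathcal H)$. It is a commutative Banach algebra. Let $T$ be multiplication by $L$ on $X$. The unit $x:=1$ is a cyclic vector of norm one.

\emph{Claim 1:} $\sigma(T)\subseteq K$, and $T$ has no eigenvalues.

For any $\lambda$, every element of $\ker(\lambda-L)$ is a multiple of $1/(z-\lambda)$. So $\lambda-L$ is injective when $\lambda\in\Omega$. It is then also surjective, since it maps $(w(\lambda)-w(z))/(z-\lambda)$ to $w$. Thus $\sigma(L)\subseteq K$. As $\Omega$ is connected and unbounded, $(\lambda-L)^{-1}\in X$ for all $\lambda\in\Omega$, and so $\sigma(T)\subseteq K$.

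Suppose that $(L-\lambda)a=0$ for some non-zero $a\in X$. Then $\ker(L-\lambda)\neq\{0\}$, so $1/(z-\lambda)\in\mathcal H$. It follows that $L-\lambda$ is surjective, because it maps $w/(z-\lambda)$ to $w$. But $a(L-\lambda)=0$, so $a=0$. This contradiction proves Claim 1.

In particular $X$ is infinite dimensional and $p\mapsto p(L)$ is injective. We identify $p$ with $p(L)$. Fix $u\in\mathcal H$ with $\norm u\leq1$. For $a\in X$ and for polynomials $p$, put
$$
g(a):=(a(u))'(\infty),\qquad Bp:=(pu)_+,
$$
where $a(u)$ is the image of $u$ under the operator $a$, and $pu$ is the pointwise product. Clearly $\norm g\leq\gamma$. For $w\in\mathcal H$,
$$
(Bp)(L)w=(puw)_--(pu)_-\,w=p(L)(uw)-(p(L)u)\,w.
$$
Hence $B$ extends to an operator on $X$ with $\norm B\leq2$. We have $B1=0$ and $B(zp)=zBp+g(p)$, so $BT-TB=g\otimes1$.

Write $F=f\otimes e$ with $e\neq0$, allowing $f=0$, and let $A:=T+F$. Using the product of $X$, define
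$$
Da:=e\cdot Ba-a\cdot Be,\qquad h:=g-f\circ D.
$$
Then
\begin{equation}\label{comm}
De=0,\qquad DT-TD=g\otimes e,\qquad DA-AD=h\otimes e.
\end{equation}

\emph{Claim 2:} $h$ vanishes at every root vector of $A$.

Let $a_1,\dots,a_n$ be a Jordan chain: $a_1\neq0$ and $(A-\lambda)a_k=a_{k-1}$, where $a_0=0$. Put $N_k:=[a_j]_{0\leq j\leq k}$, so that $\dim N_k=k$. For $k\geq1$ we have $(T-\lambda)N_k\subseteq N_{k-1}+[e]$. Since $T-\lambda$ is injective, counting dimensions gives
$$
(T-\lambda)N_k=N_{k-1}+[e]\qquad\text{and}\qquad e\notin N_{k-1}.
$$
Assume that $DN_{k-1}\subseteq N_{k-1}$, which is trivial for $k=1$, and let $a\in N_k$. By \eqref{comm},
$$
(T-\lambda)Da=D(T-\lambda)a-g(a)e\in N_{k-1}+[e]=(T-\lambda)N_k,
$$
so $Da\in N_k$. Using \eqref{comm} again,
$$
h(a)e=D(A-\lambda)a-(A-\lambda)Da\in N_{k-1},
$$
so $h(a)=0$. Claim 2 follows by induction on $k$.

We now make two choices of $u$. Since $e\neq0$, there is $w\in\mathcal H$ with $e(w)\neq0$. Some Laurent coefficient of $e(w)$ at infinity is non-zero, that is, $(L^ke(w))'(\infty)\neq0$ for some $k\geq0$. Take $u:=L^kw/\norm{L^kw}$. As $e$ commutes with $L$, we get $h(e)=g(e)\neq0$, and therefore $N\neq X$.

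Next take $u$ with $\norm u\leq1$ and $u'(\infty)=\gamma$. Since $\norm{D1}\leq2\norm e$ and $\norm D\leq4\norm e$, we have $\abs{h(1)}\geq\gamma-2\norm F$ and $\norm h\leq\gamma+4\norm F$. This proves \eqref{lower}.
\end{proof}

\begin{remark}
By \eqref{lower}, for operators with spectrum in $K$ the bound $2\gamma(K)$ from Theorem \ref{mainA} cannot be replaced by a number smaller than $\gamma(K)/2$. For the closed unit disc, the bound $\lcap(K)=\gamma(K)=1$ of Remark \ref{logcap} is exact, by a trace computation as in \cite{V80}. Let $U$ be the unilateral shift on $\ell^2$ and $x$ the first basis vector. Let $F$ have rank at most one, and let $P$ be the orthogonal projection onto a finite dimensional invariant subspace of $U+F$. Then, with $\norm\cdot_2$ the Hilbert--Schmidt norm,
$$
\norm F^2\geq\norm{(I-P)UP}_2^2=\tr P-\norm{PUP}_2^2\geq\tr\bigl(P(I-UU^*)P\bigr)=\norm{Px}^2.
$$
So $\norm F>1-\veps$ whenever the span of the root vectors of $U+F$ is at distance less than $\veps$ from $x$.
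\end{remark}

Two questions are left open. The best constant in front of $\gamma_T(x)$ in Theorem \ref{mainA} lies between $1$ and $2$, and we do not know its value. Also, Theorem \ref{example} rules out completeness but not triangularizability, and we do not know whether every cyclic operator has a triangularizable rank one perturbation.

\end{document}
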